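\documentclass[12pt,a4paper,reqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.05in]{geometry}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\F}{\mathbb F}
\newcommand{\A}{\mathbb A}
\newcommand{\OO}{\mathbb O}
\newcommand{\cO}{\mathcal O}
\newcommand{\cL}{\mathcal L}
\newcommand{\cF}{\mathcal F}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\vol}{vol}

\title{A short proof of the average size of 2-Selmer groups of
hyperelliptic Jacobians over function fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

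\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Dao's theorems on the average size of 2-Selmer groups
in two families of hyperelliptic curves with marked points over a function
field. The families are treated together, and one elementary inequality
replaces the case analysis of unstable bundles. The averages are exactly $3$
and $6$, with or without the condition that the discriminant be square-free,
and the constant field need not be large.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $K=\F_q(C)$ be the function field of a curve over a finite field of odd
characteristic $p$. The 2-Selmer group of a curve $H/K$ with Jacobian $J$ is
\[
\Sel_2(H)=\ker\Big(H^1(K,J[2])\longrightarrow\prod_vH^1(K_v,J)\Big).
\]
It is finite and contains $J(K)/2J(K)$, so its average size in a family
controls the average Mordell--Weil rank. We fix a genus $n\ge2$, put $N=2n+1$,
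and consider two families of hyperelliptic curves:
\begin{itemize}
\item[I.] curves with a marked rational Weierstrass point $O$;
\item[II.] curves with a marked rational Weierstrass point $O$ and a marked
rational non-Weierstrass point.
\end{itemize}

Over $\mathbb Q$, Bhargava and Gross \cite{BG13} bounded the average by $3$ in
family I, building on the work of Bhargava and Arul Shankar on elliptic curves
\cite{BS15}. Ananth Shankar \cite{Sha16} bounded it by $6$ in family II. Over
function fields, families of elliptic curves were studied by Ho, Le Hung and
Ng\^o \cite{HLN14} and by Thorne \cite{Tho19}.

Dao \cite[Theorems 1.2--1.5]{Dao17} treated both families over $K$; for family
I see also \cite{Dao22}. He obtained the averages $3$ and $6$ for
\emph{transversal} curves, that is, curves with square-free discriminant. For
all curves, and $q$ large in terms of $n$, he obtained upper bounds $3+f(q)$
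and $4Z+2+f(q)$, where $f(q)\to0$ as $q\to\infty$ and $Z\ge1$ is an Euler
product.\footnote{The exponent $(2m+1)^2$ printed in its local factors is to
be read with a minus sign.} Recently Bhargava, Shankar and Wang
\cite[Theorem 5]{BSW26} proved the upper bound $3$ for monic curves of odd
degree over any global field of characteristic not $2$. They transfer the
geometry-of-numbers argument from $\mathbb Q$, together with its combinatorial
input on the cusp, and they leave the lower bound open.

We prove the following theorem. The height is recalled in
Section~\ref{s:height}. As in \cite{Dao17}, its definition in family I assumes
$p\nmid N$.

\begin{theorem}\label{main}
Let $H$ run over all curves in family I or II, or over the transversal curves
in that family. Then
\[
\lim_{d\to\infty}
\frac{\displaystyle\sum_{\mathrm{Height}(H)\le d}|\Sel_2(H)|\,/\,|\Aut(H)|}
{\displaystyle\sum_{\mathrm{Height}(H)\le d}1\,/\,|\Aut(H)|}
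=\begin{cases}3&\text{in family I},\\ 6&\text{in family II}.\end{cases}
\]
\end{theorem}

\noindent\emph{Discussion of the method.} We write the number of nontrivial
Selmer elements as a sum over $G$-bundles on $C$, where $G$ is $\SO_N$ or
$\SO_N\times\SO_N$. We find the limit of each term and apply dominated
convergence. This outline is not new. The representations, and the criteria
for an orbit to be degenerate or trivial, come from \cite{BG13,Sha16}. The
local weights and the change of variables come from \cite{BS15}; we use them
adelically, in the manner of \cite{Poo13,Tho19}. The sieve uses Poonen's trick
of adding $p$-th powers \cite{Poo03,Poo04}.

The simplification lies in two steps. The first is the bound for unstable
bundles, or ``cutting off the cusp''. In \cite{Dao17} this is an induction
over parabolic subgroups with many cases, done separately for each family.
Here it is a telescoping sum (Lemma~\ref{key}). The second is the construction
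of integral orbits (Proposition~\ref{integral}), which in \cite{BG13} is an
induction on the degree of a divisor. We follow an idea that Laga and Thorne
\cite{LT25} use for curves of even degree: extend the divisor to the integral
model and restrict its sheaf to $y=0$. They prove self-duality by Grothendieck
duality, whereas here the determinant pairing on a module of rank two is
enough. We need no N\'eron models, Vinberg theory, Kostant sections, pencils of
quadrics or canonical reductions.

Beyond textbook facts, we quote only explicit 2-descent, the classification of
quadratic forms and lattices, Harder's reduction theory, and the Tamagawa
number of $\SO_N$. Each is stated where it is used.

\medskip
\noindent\emph{Discussion of the results.} Theorem~\ref{main} contains the
four main theorems of \cite{Dao17}, with $f(q)=0$ and no lower bound on $q$.
As there, $3=2+1$ and $6=4+2$, where the first summand is the Tamagawa number
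of $G$ and the second counts the trivial Selmer elements. Further local
conditions may be imposed on the curves (Theorem~\ref{general}).

\subsection*{Notation}
The curve $C$ is smooth, projective and geometrically connected, of genus
$g_C$. As in \cite{Dao17}, it has a rational point, which we call $\infty$.
For a place $v$ we write $K_v$, $\cO_v$ and $q_v$ for the completion, its ring
of integers and the size of its residue field. Let $\A$ be the adele ring and
$\OO=\prod_v\cO_v$. Let $t$ be an idele equal to the inverse of a uniformizer
at $\infty$ and to $1$ elsewhere. We give $\cO_v$ measure $1$, and put
$a_+=\max(a,0)$.

\section{Hyperelliptic curves with one or two marked points}

\subsection{Weierstrass equation and height}\label{s:height}

Let $B$ be the affine space with coordinates $b=(a_1,\dots,a_N)$ in case I,
and $b=(a_1,\dots,a_{N-1},e)$ in case II, where we put $a_N=e^2$. Let $H_b$ be
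the curve
\[
y^2=f_b(x)=x^N+a_1x^{N-1}+\dots+a_N,
\]
marked by its point $O$ at infinity, and in case II also by $(0,e)$. Let
$\Delta$ be the discriminant of $f_b$. Let $B^\circ\subset B$ be defined by
$\Delta\ne0$ in case I and by $e\Delta\ne0$ in case II. The group
$\mathbb G_m$ acts on $B$, with weight $2i$ on $a_i$ and weight $N$ on $e$.
An idele $\ell$ defines a line bundle $\cL$ with completed stalks
$\ell_v\cO_v$, and
\[
B_\ell=B(K)\cap\ell\cdot B(\OO)
\]
is the space of tuples with $a_i\in H^0(\cL^{2i})$ and $e\in H^0(\cL^N)$.

Each marked curve is isomorphic to some $H_b$, with $a_1=0$ in case I, and $b$
is unique up to $K^\times$. There is a smallest $\ell\OO$ for which
$b\in B_\ell$, and we then call $b$ \emph{minimal} in $B_\ell$. The
\emph{height} of the curve is the degree of the corresponding bundle $\cL$.
The curve is \emph{transversal} if $\Delta(b)$ has only simple zeros as a
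section of $\cL^{2N(N-1)}$. Thus the marked curves with a given $\cL$ are the
$\F_q^\times$-orbits of minimal tuples, and the stabilizers are their
automorphism groups. Counting curves with weight $1/|\Aut(H)|$ is therefore the
same as counting minimal tuples, up to the factor $q-1$. (For automorphisms
that ignore the marking, see Remark~\ref{aut}.)

Fix nonempty open and closed sets $\Sigma_v\subset B(\cO_v)$ which, for almost
all $v$, contain every $b$ with $v(\Delta(b))\le1$. Put
\[
\cF_\ell=\{b\in B^\circ(K):\ell_v^{-1}\cdot b\in\Sigma_v\text{ for all }v\},
\qquad \sigma=\prod_v\vol(\Sigma_v).
\]
From now on $\ell=\ell_0t^m$ with $\ell_0$ fixed, and limits are taken as
$m\to\infty$.

\begin{theorem}\label{general}
For every odd $q$ we have $|\cF_\ell|/|B_\ell|\to\sigma>0$. The average of
$|\Sel_2(H_b)|$ over $b\in\cF_\ell$ tends to $3$ in case I and to $6$ in
case II.
\end{theorem}

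\subsection{The 2-Selmer group and square classes}

Let $F\supset K$ be a field and $b\in B^\circ(F)$. Put $f=f_b$ and
$R=F[x]/(f)=F[\theta]$, and let $J=J_b$ be the Jacobian of $H_b$. Explicit
2-descent \cite{Sch95,PS97} says that
\[
J(F)[2]=\{u\in R:u^2=1,\ \Nm u=1\},\qquad
H^1(F,J[2])=\ker\big(R^\times/R^{\times2}\xrightarrow{\Nm}
F^\times/F^{\times2}\big),
\]
and that the Kummer map is given by
\begin{equation}\label{kummer}
[D-(\deg D)O]\longmapsto\prod_{P\in D}(x(P)-\theta)
\end{equation}
for effective divisors $D$ avoiding the Weierstrass points. Since $F$ is
infinite, every point of $J(F)$ has this form.

Let $S_b(F)\cong J(F)/2J(F)$ be the image of the Kummer map. We call its
elements \emph{soluble}. Then $\Sel_2(H_b)$ consists of the classes over $K$
that are soluble over every $K_v$. We call the class $1$ \emph{trivial}, and in
case II also the class $-\theta$, which comes from $(0,e)$. Trivial classes are
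soluble.

The compact group $J(K_v)$ has an open pro-$p$ subgroup. Hence, if $f$ has $r$
irreducible factors over $K_v$,
\begin{equation}\label{size}
|S_b(K_v)|=|J(K_v)[2]|=2^{r-1}.
\end{equation}

\subsection{Representations of $\SO_N$ and $\SO_N\times\SO_N$}

Let $W$ be the quadratic space with basis $w_1,\dots,w_N$ and
$\langle w_i,w_j\rangle=\delta_{i+j,N+1}$, and let $A^*$ denote the adjoint of
$A\in\End W$. We define a group $G$, a representation $V$, and a self-adjoint
operator $T$ attached to each $A\in V$:
\[
\begin{array}{c|c|c|c|c|c}
&G&V&\text{action}&T&\kappa\\ \hline
\text{I}&\SO(W)&\{A\in\End W:A=A^*\}&gAg^{-1}&A&2\\
\text{II}&\SO(W)\times\SO(W)&\End W&g_2Ag_1^{-1}&-A^*A&1
\end{array}
\]
Define $\pi:V\to B$ by $f_{\pi(A)}(x)=\det(x-T)$ and, in case II, $e=\det A$.
This map is $G$-invariant, and it is $\mathbb G_m$-equivariant when
$\mathbb G_m$ acts on $V$ with weight $\kappa$. Put $V_b=\pi^{-1}(b)$ and
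$V^\circ=\pi^{-1}(B^\circ)$.

Let $\varepsilon:R\to F$ be the coefficient of $\theta^{N-1}$ in the basis
$1,\theta,\dots,\theta^{N-1}$. The Gram matrix of $\varepsilon(uu')$ has ones
on the antidiagonal and zeros above it, so this form is perfect over any ring
containing the $a_i$. For $\alpha\in R^\times$, let $W_\alpha$ be $R$ with the
form $\varepsilon(\alpha uu')$. Its determinant is $(-1)^n\Nm\alpha$.

If $A\in V_b(F)$, then $T$ makes $W(F)$ a free $R$-module of rank one. As $T$
is self-adjoint, $(W(F),T)\cong(W_\alpha,\theta)$ for a unique class
$\alpha=\alpha(A)\in R^\times/R^{\times2}$, and this class has square norm. In
case II, $A$ is an isometry from
$(F^N,\langle u,-Tu'\rangle)\cong W_{-\theta\alpha}$ to $W(F)$ that carries $T$
to $-AA^*$. Hence
\begin{equation}\label{star}
\alpha(A^*)=-\theta\,\alpha(A).
\end{equation}
We call $A$ soluble or trivial if $\alpha(A)$ is. The action of
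$c\in F^\times$ preserves both properties, since replacing $\theta$ by
$c^2\theta$ changes $\varepsilon$ and \eqref{kummer} by squares.

\begin{lemma}[cf.\ \cite{BG13,Sha16}]\label{orbits}
\begin{itemize}
\item[(a)] The map $A\mapsto\alpha(A)$ identifies $G(F)\backslash V_b(F)$ with
the set of classes $\alpha$ such that $W_\alpha\cong W(F)$ and, in case II,
$W_{-\theta\alpha}\cong W(F)$. The stabilizer of $A$ is $J(F)[2]$.
\item[(b)] If $W(F)$ has an $n$-dimensional subspace $E$ orthogonal to both
$E$ and $TE$, then $\alpha(A)=1$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Since $\mathrm O(W)=\SO(W)\times\{\pm1\}$, the class $\alpha$ determines
$T$ up to $\SO(W)(F)$. It comes from some $T$ exactly when
$W_\alpha\cong W(F)$. The centralizer of $T$ in $\SO(W)(F)$ is
$\{u\in R:u^2=1,\ \Nm u=1\}$. This settles case I. In case II, the equation
$A^*A=-T$ has a solution exactly when $W_{-\theta\alpha}\cong W(F)$. The second
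factor of $G(F)$ then acts simply transitively on the solutions with
$\det A=e$.

(b) View $E$ inside $W_\alpha$. As $\theta E\subset E^\perp$ and
$\dim E^\perp/E=1$, each of the successive conditions
$\theta u\in E,\dots,\theta^{n-1}u\in E$ on $u\in E$ is one linear equation.
So some $u\ne0$ satisfies them all. Then $\varepsilon(\alpha u^2\theta^i)=0$
for $0\le i\le N-2$, which forces $\alpha u^2\in F$. This scalar is nonzero
because $R$ is reduced. It is a square because its norm is a square and $N$ is
odd.
\end{proof}

\begin{lemma}\label{diagonal}
\begin{itemize}
\item[(a)] For $A\in V^\circ(F)$, the sequence of tangent spaces
$0\to\operatorname{Lie}G\to V\to T_{\pi(A)}B\to0$ is exact. Its determinant
with respect to bases over $\F_q$ lies in $\overline{\F}_q^{\,\times}$.
\item[(b)] The polynomial $\Delta$ is square-free on $V$, and hence on $B$.
\end{itemize}
\end{lemma}

\begin{proof}
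Use an orthonormal basis of $W$ over $\overline{\F}_q$, and consider diagonal
matrices $A=\operatorname{diag}(s_i)$. Put $\Pi=\prod_{i<j}(s_i-s_j)$ in
case I and $\Pi=\prod_{i<j}(s_i^2-s_j^2)$ in case II, so that
$\Delta(A)=\Pi^2$.

(a) The assertion is $G$-invariant. By Lemma~\ref{orbits}(a) over
$\overline F$, we may assume $A$ is diagonal. Then $\operatorname{Lie}G$ maps
to the off-diagonal part of $V$, with one block for each $i<j$. Up to signs,
the block is $(s_i-s_j)$ in case I and
$\left(\begin{smallmatrix}s_i&s_j\\ s_j&s_i\end{smallmatrix}\right)$ in
case II. So this map has determinant $\pm\Pi$. By Vandermonde's formula, the
Jacobian of $\pi$ on diagonal matrices is $\pm\Pi$ in case I and
$\pm2^{N-1}\Pi$ in case II. The ratio is a nonzero constant.

(b) Suppose that $P^2\mid\Delta$ with $P$ irreducible over $\overline{\F}_q$.
Then $P$ is homogeneous, and it is $G$-invariant because $G$ is connected and
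semisimple. Its restriction to the diagonal is a nonconstant divisor of $\Pi$,
so it vanishes to order exactly one on some hyperplane $s_i=\pm s_j$. But the
reflection in that hyperplane is induced by $G$, so the order is even. This is
a contradiction.
\end{proof}

\subsection{Integral orbits}

In this subsection $F=K_v$ and $\cO=\cO_v$. We use two facts about quadratic
lattices over $\cO$ \cite[91:2, 92:1]{OM63}. Self-dual lattices are classified
by their rank and their determinant modulo squares. In a space that contains a
self-dual lattice, every integral lattice lies in a self-dual one.

\begin{proposition}\label{integral}
If $b\in B(\cO)\cap B^\circ(F)$ and $\alpha\in S_b(F)$, then
$\alpha=\alpha(A)$ for some $A\in V_b(\cO)$.
\end{proposition}

\begin{proof}
Let $\alpha$ come from a divisor $D$ as in \eqref{kummer}. Let
$Q=\cO[x]\oplus\cO[x]y$ with $y^2=f$, and let $M\subset Q$ be the ideal of
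functions vanishing on $D$. The module $Q/M$ has no $\cO$-torsion, so it has
projective dimension at most one over the two-dimensional regular ring
$\cO[x]$. Hence $M$ is projective of rank two. As $\cO[x]$ is factorial, the
ideal $\bigwedge^2M\subset\bigwedge^2Q=\cO[x]$ has a generator $h$. Inverting
the uniformizer shows that $h$ is a constant multiple of
$\prod_{P\in D}(x(P)-x)$.

The pairing $[u,u']=(u\wedge u')/h$ on $M$ is perfect. The pairing
$\beta(u,u')=[u,yu']$ is given by
\[
\beta(r+sy,\,r'+s'y)=(rr'-ss'f)/h .
\]
It is symmetric and $\beta(u,yu')=f[u,u']$, so it induces a pairing on
$\Lambda=M/yM$ with values in $\cO[\theta]=\cO[x]/(f)$. This pairing is again
perfect. Indeed, a linear form $M\to\cO[\theta]$ equals $[\,\cdot\,,u'']$ for a
unique $u''\in M/fM$. It kills $yM$ exactly when $yu''\in fM$, that is, when
$u''=yu'$ for some $u'$, which is then unique in $\Lambda$. Composing with
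$\varepsilon$ gives
\[
\Lambda\cong\Hom_{\cO[\theta]}(\Lambda,\cO[\theta])\cong\Hom_{\cO}(\Lambda,\cO).
\]

Since $D$ avoids $y=0$, the map $r+sy\mapsto r(\theta)$ identifies
$\Lambda\otimes F$ with $R$. Thus $\Lambda$ is a $\theta$-stable self-dual
lattice in $W_{1/h(\theta)}\cong W_{c\alpha}$, for some $c\in F^\times$. Its
determinant is $(-1)^nc$ modulo squares, so we may take $c$ to be a unit.
Dividing the form by $c$ gives a $\theta$-stable self-dual lattice in
$W_\alpha$, which is isometric to $W(\cO)$. So $\theta$ defines an integral
self-adjoint operator $T$ of class $\alpha$. This settles case I.

In case II the class $-\theta\alpha$ is also soluble, so
$(F^N,\langle u,-Tu'\rangle)\cong W_{-\theta\alpha}\cong W(F)$ by what we have
just shown. The lattice $\cO^N$ is integral for this form, so it lies in a
lattice isometric to $W(\cO)$. The inclusion is an integral matrix $A$ with
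$A^*A=-T$, and one of $\pm A$ has determinant $e$.
\end{proof}

For $A\in V^\circ(F)$, let $\nu(A)$ be the number of $g\in G(F)/G(\cO)$ with
$g^{-1}\cdot A\in V(\cO)$. Define the weight
\[
\varphi_v(A)=\begin{cases}1/\nu(A)&\text{if $A$ is integral and soluble},\\
0&\text{otherwise}.\end{cases}
\]

\begin{lemma}\label{weights}
\begin{itemize}
\item[(a)] The number $\nu(A)$ is finite, and $\varphi_v$ is locally constant
on $V^\circ(F)$.
\item[(b)] The sum $\sum_{g\in G(F)/G(\cO)}\varphi_v(g^{-1}\cdot A)$ is $1$ if
$A$ is soluble and $\pi(A)$ is integral, and is $0$ otherwise.
\item[(c)] If $A$ is integral and $v(\Delta(A))\le1$, then $\varphi_v(A)=1$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Suppose that $T$ and $g^{-1}Tg$ are integral, with $g\in\SO(W)(F)$. Let
$(u_i)$ be an orthonormal eigenbasis of $T$ over $\overline F$, with
eigenvalues $\theta_i$. The projector
$\langle\cdot,u_i\rangle u_i=f'(\theta_i)^{-1}\prod_{j\ne i}(T-\theta_j)$ has
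entries of absolute value at most $|\Delta|^{-1}$. So the coordinates of $u_i$
are bounded by $|\Delta|^{-1/2}$, and likewise those of $g^{-1}u_i$. Hence the
entries of $g=\sum_i\langle\cdot,g^{-1}u_i\rangle u_i$ are bounded by
$|\Delta|^{-1}$. In case II, apply this to both $-A^*A$ and $-AA^*$. Thus near
a given $A$ only finitely many cosets can contribute to $\nu$, so $\nu$ is
finite and locally constant.

For $b$ near $b_0$, Hensel's lemma identifies the algebras $R$ in such a way
that $\theta$ varies continuously. Then $\alpha(A)$ is locally constant. A
divisor as in \eqref{kummer} deforms with $b$, keeping its $x$-coordinates. So
$S_{b_0}(F)\subset S_b(F)$ near $b_0$, with equality by \eqref{size}. Hence
solubility is locally constant.

(b) This follows from Proposition~\ref{integral} and Lemma~\ref{orbits}(a),
since $\nu$ is $G(F)$-invariant.

(c) Here $\cO[\theta]$ is the maximal order of $R$. A $\theta$-stable self-dual
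lattice in $W_\alpha$ is therefore a fractional ideal $\mathfrak i$ with
$\alpha\mathfrak i^2=\cO[\theta]$. There is at most one. Applied to $T$, and in
case II also to $-AA^*$, this gives $\nu(A)=1$. It also shows that the class of
any integral element of $V_b$ is represented by a unit. There are $2^r$ unit
classes. Half of them have square norm, since a nonsquare in $\cO^\times$ has
nonsquare norm. These $2^{r-1}$ classes contain $S_b(F)$ by
Proposition~\ref{integral}, so by \eqref{size} they are all soluble.
\end{proof}

\subsection{Density of soluble sections}

\subsubsection{Local density}

An invariant top form on $G$ defined over $\F_q$ gives $G(\cO_v)$ the volume
$\gamma_v=|G(\F_{q_v})|\,q_v^{-\dim G}$.

\begin{proposition}\label{local}
For every bounded locally constant function $\psi(b,\alpha)$,
\[
\int_{V(\cO_v)}\varphi_v(A)\,\psi(\pi(A),\alpha(A))\,dA
=\gamma_v\int_{B(\cO_v)}\frac1{|S_b(K_v)|}
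\sum_{\alpha\in S_b(K_v)}\psi(b,\alpha)\,db .
\]
\end{proposition}

\begin{proof}
Integrate first along the fibres of $\pi$ over $B^\circ$. By
Lemma~\ref{diagonal}(a), each orbit map $G(K_v)\to V_b(K_v)$ locally preserves
measure. It is $|J_b(K_v)[2]|$-to-one onto its image. By
Lemma~\ref{weights}(b) and \eqref{size}, the integral of $\varphi_v$ over the
orbit of each soluble class is therefore $\gamma_v/|S_b(K_v)|$.
\end{proof}

\subsubsection{Global density}

Let $X$ be $V$ or $B$, with $G$ acting trivially on $B$. For $g\in G(\A)$, the
set
\[
X_{\ell g}=X(K)\cap\ell g\cdot X(\OO)
\]
is the space of sections of a vector bundle on $C$. The weights of $B$ add up
to $\kappa\dim V$, so the bundles for $V$ and $B$ have the same degree. Also
$\dim V-\dim B=\dim G$. For fixed $g$ and large $m$, Riemann--Roch gives
\begin{equation}\label{RR}
|V_{\ell g}|=q^{(1-g_C)\dim G}\,|B_\ell| .
\end{equation}

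\begin{proposition}[cf.\ \cite{Poo03}]\label{sieve}
Let $\phi_v:X(\cO_v)\cap X^\circ(K_v)\to[0,1]$ be locally constant functions.
Suppose that, for almost all $v$, we have $\phi_v=1$ wherever
$v(\Delta)\le1$. Then for fixed $g$,
\[
\frac1{|X_{\ell g}|}\sum_{s\in X_{\ell g}\cap X^\circ}\
\prod_v\phi_v\big((\ell g)^{-1}\cdot s\big)\longrightarrow
\prod_v\int_{X(\cO_v)}\phi_v ,
\]
and the factors on the right are $1-O(q_v^{-2})$.
\end{proposition}

\begin{proof}
Choose $s\in X_{\ell g}$ uniformly at random. Our bundle contains
$\cO_C(m\infty-D_0)^{\dim X}$ for a fixed divisor $D_0$. So for large $m$, the
element $(\ell g)^{-1}\cdot s$ is uniformly distributed modulo any effective
divisor of degree at most $2m/3$. This shows that a fixed hypersurface has
density zero, and it proves the assertion for a product over finitely many
places. It remains to show that the event
\[
v(\Delta(s))\ge2\quad\text{for some $v$ with }\deg v>m_0
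\]
has small probability when $m_0$ is large and $m\to\infty$.

By Lemma~\ref{diagonal}(b), the hypersurface $\Delta=0$ is reduced, so its
singular locus has codimension at least two in $X$. Hence the set
$v(\Delta)\ge2$ has measure $O(q_v^{-2})$. The places with
$m_0<\deg v\le m/3$ thus contribute $O(\sum_{\deg v>m_0}q_v^{-2})$, the tail of
a convergent series.

Now consider $\deg v>m/3$. A general line meets a reduced hypersurface
transversally. So we can fix $\xi\in X(K)$ such that
$P_s(Y)=\Delta(s+Y\xi)$ has leading coefficient independent of $s$, and is
separable for $s$ outside a hypersurface. Fix $\eta\in K\setminus K^p$, and let
$\partial=d/d\eta$. Put
\[
U=H^0\big(\cO_C(\lfloor m/2p\rfloor\infty-D_1)\big),\qquad
Y_0=\eta u_1^p+u_2^p\quad(u_1,u_2\in U),
\]
where the fixed effective divisor $D_1$ is so large that
$Y_0\xi\in X_{\ell g}$. Translation by $Y_0\xi$ preserves the distribution of
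$s$. It therefore suffices to fix $s$ with $P_s$ separable, choose $u_1,u_2$ at
random, and bound the probability that $v(P_s(Y_0))\ge2$ for some $v$ of degree
greater than $m/3$.

For large $m$, all our data are integral at such a place $v$, the leading
coefficient of $P_s$ is a unit, and $\partial$ preserves integrality at $v$.
So $v(P_s(Y_0))\ge2$ makes $Y_0$ a common root modulo $v$ of
\[
P_s\qquad\text{and}\qquad P_s^\partial+u_1^pP_s',
\]
where $P_s^\partial$ is obtained by applying $\partial$ to the coefficients.
The resultant of these two polynomials does not involve $u_2$. Since $P_s$ is
separable, it is nonzero for all but $O(1)$ values of $u_1$. It is a fixed
polynomial in $s$, $\partial s$ and $u_1$, so it then has $O(m)$ zeros $v$. If
such a zero has degree greater than $m/3$, the map $u_2\mapsto Y_0\bmod v$ is
injective, and only $O(1)$ values of $u_2$ give a root of $P_s$. The
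probability is thus $O(m/|U|)$, uniformly in $s$, and this tends to zero.
\end{proof}

Put $\Phi(A)=\prod_v\varphi_v(A_v)1_{\Sigma_v}(\pi(A_v))$. The weighted number
of nontrivial sections attached to $g\in G(\A)$ is
\[
\mathcal N_\ell(g)=\sum_{\substack{A\in V^\circ(K)\\ A\text{ nontrivial}}}
|J_{\pi(A)}(K)[2]|\;\Phi\big((\ell g)^{-1}\cdot A\big).
\]

\begin{corollary}\label{pointwise}
\begin{itemize}
\item[(a)] We have $|\cF_\ell|/|B_\ell|\to\sigma>0$. Only $o(|B_\ell|)$
elements $b\in\cF_\ell$ have $f_b$ reducible or $-\theta$ a square.
\item[(b)] For fixed $g$, we have
$\mathcal N_\ell(g)/|B_\ell|\to\sigma\,q^{(1-g_C)\dim G}\prod_v\gamma_v$.
\end{itemize}
\end{corollary}

\begin{proof}
Proposition~\ref{sieve} gives the first assertion. Together with
Proposition~\ref{local} and \eqref{RR}, it gives the limit in (b) for the sum
of $\Phi((\ell g)^{-1}\cdot A)$ over all $A\in V^\circ(K)$. The factor
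$|J(K)[2]|$ is at most $4^n$, and it is $1$ when $f$ is irreducible. So it
remains to show that three conditions are negligible: $f$ is reducible;
$-\theta$ is a square; $A$ is trivial.

There is $\delta>0$ such that, for all large $q_v$, each of the following
subsets of $B(\cO_v)$ has measure at least $\delta$:
\begin{itemize}
\item[(i)] $f$ is irreducible modulo $v$;
\item[(ii)] $f\equiv\prod_i(x+r_i)$ modulo $v$, where the $r_i\in\F_{q_v}^\times$
are distinct and exactly two of them are nonsquares.
\end{itemize}
In case II we also need $f(0)$ to be a square. This is automatic in (ii). It
holds for half of the polynomials in (i), as one sees by multiplying the roots
by a nonsquare.

On (i), $f$ is irreducible over $K_v$. On (ii), $-\theta$ is not a square, and
at most two of the $4^n$ soluble classes are trivial. Each of our three
conditions implies the same condition over every $K_v$. Imposing it at one
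large place multiplies the volume of $B(\cO_v)$, or by
Proposition~\ref{local} the integral of $\varphi_v$, by at most $1-\delta/2$.
Now impose it at arbitrarily many places and apply Proposition~\ref{sieve}.
\end{proof}

\subsection{Counting}

\subsubsection{Automorphism groups of $G$-bundles}

A double coset in $G(K)\backslash G(\A)/G(\OO)$ defines a $G$-bundle on $C$,
with finite automorphism group $\Gamma_g=G(K)\cap gG(\OO)g^{-1}$. The Tamagawa
number of $\SO(W)$ is $2$ \cite[Chapter IV]{Wei82}. Equivalently,
\begin{equation}\label{mass}
q^{(1-g_C)\dim G}\prod_v\gamma_v
\sum_{g\in G(K)\backslash G(\A)/G(\OO)}\frac1{|\Gamma_g|}
=\tau(G)=\begin{cases}2&\text{in case I},\\4&\text{in case II}.\end{cases}
\end{equation}

Call $\lambda\in\mathbb Z^N$ \emph{dominant} if
$\lambda_1\ge\dots\ge\lambda_N$ and $\lambda_{N+1-i}=-\lambda_i$. In particular
$\lambda_{n+1}=0$. Put $t^\lambda=\operatorname{diag}(t^{\lambda_i})$.
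Reduction theory \cite{Har69,Spr94} says that each double coset for $\SO(W)$
has a representative $ua$, with $u$ upper unipotent and $a$ diagonal, such that
the idelic norms of the simple roots at $a$ exceed a fixed positive constant.
Now $\A/K$ and the group of idele classes of norm one are compact. So we may
take $u$ and $t^{-\lambda}a$ in fixed compact sets, with $\lambda$ dominant.
Then $t^{-\lambda}ua$ also lies in a fixed compact set. Hence there is a finite
set $\Omega\subset G(\A)$ such that every double coset contains an element
\begin{equation}\label{rep}
g=t^\lambda\omega\quad\text{(case I)},\qquad
g=(t^\lambda,t^\mu)\,\omega\quad\text{(case II)},
\end{equation}
with $\lambda,\mu$ dominant and $\omega\in\Omega$. In case I we put
$\mu=\lambda$.

We use the coordinates $A_{ij}=\langle Aw_i,w_j\rangle$ on $V$, for
$(i,j)\in I$. Here $I$ consists of the pairs with $i\le j$ in case I, and of all
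pairs in case II. The positive roots of $\SO(W)$ take the values
$\lambda_i+\lambda_j$, for $i<j$ and $i+j\le N$. So in both cases the positive
roots of $G$ add up to
\[
\rho=\sum_{(i,j)\in I,\ i\ne j,\ i+j\le N}(\lambda_i+\mu_j).
\]
The finitely many groups $\omega G(\OO)\omega^{-1}$ are open. By Riemann--Roch,
$\Gamma_g$ therefore has $\gg q^a$ elements in the root group of a positive
root with value $a$. The product map on the positive root groups is injective,
so
\begin{equation}\label{autbound}
|\Gamma_g|\gg q^{\rho}.
\end{equation}

\subsubsection{A uniform bound}

\begin{lemma}\label{key}
Let $d>0$. Suppose that for $1\le k\le n$,
\begin{itemize}
\item[(1)] $|\lambda_k-\mu_k|\le d$;
\item[(2)] $\min(\lambda_k-\mu_{k+1},\,\mu_k-\lambda_{k+1})\le d$;
\item[(3)] $2\lambda_n\le d$ in case I, and $\lambda_n,\mu_n\le d$ in case II.
\end{itemize}
Then
\[
\rho-\sum_{(i,j)\in I}(\lambda_i+\mu_j-d)_+\ \ge\ \frac{\lambda_1+\mu_1}{4n}.
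\]
\end{lemma}

\begin{proof}
Put $z_i=\lambda_i+\mu_i$ and
\[
c_{ij}=\begin{cases}\min(\lambda_i+\lambda_j,d)&\text{in case I},\\
\min(\lambda_i+\mu_j,d)+\min(\lambda_j+\mu_i,d)&\text{in case II}.\end{cases}
\]
If $i+j>N$, then $\lambda_i+\mu_j\le\lambda_i-\mu_i\le d$ by (1). Since
$a-(a-d)_+=\min(a,d)$, the left side of the inequality is $\sum_{i=1}^nL_i$,
where
\[
L_i=\sum_{j=i+1}^{N-i}c_{ij}-(z_i-d)_+ .
\]

We claim that
\begin{equation}\label{step}
z_k-z_{k+1}\le2c_{k,N-k}\qquad(1\le k\le n).
\end{equation}
In case I this is an equality, by (2). In case II, let $a\le a'$ be the two
numbers in (2), so that $a\le d$ and $a+a'=z_k-z_{k+1}\ge0$. If $a'\le d$, then
$c_{k,N-k}=a+a'$. Otherwise $c_{k,N-k}=a+d$, and $a'\le a+2d$ by (1). Either
way the claim follows.

The numbers $c_{ij}$ are nonincreasing in each index. So for $i\le k<n$, the
two terms $j=k+1$ and $j=N-k$ of $L_i$ are each at least $c_{k,N-k}$, and by
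\eqref{step} their sum is at least $z_k-z_{k+1}$. These pairs use every term
except $j=n+1$. Summing over $k$ gives
\[
L_i\ \ge\ z_i-z_n+c_{i,n+1}-(z_i-d)_+\ =\ \min(z_i,d)+c_{i,n+1}-z_n .
\]
In case I, (3) gives $z_n\le\min(z_i,d)$, and $c_{i,n+1}=\min(z_i/2,d)$. In
case II, (3) gives $z_n\le c_{i,n+1}$. In both cases
$L_i\ge\min(z_i/2,d)\ge0$. Finally, summing \eqref{step} gives $z_1\le4nd$, so
$L_1\ge z_1/4n$.
\end{proof}

\begin{proposition}\label{dominated}
Uniformly for all large $m$ and all $g$ as in \eqref{rep},
\[
\frac{\mathcal N_\ell(g)}{|\Gamma_g|\,|B_\ell|}\ll q^{-(\lambda_1+\mu_1)/4n}.
\]
\end{proposition}

\begin{proof}
The sets $\ell_0\omega\cdot V(\OO)$ lie in a fixed compact set. So there is an
integer $d=\kappa m+O(1)$, independent of $g$, such that the coordinate
$A_{ij}$ maps $V_{\ell g}$ into the sections of a line bundle of degree
$d-\lambda_i-\mu_j$. Since $\sum_I(\lambda_i+\mu_j)=0$ and
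$q^{d\dim V}\ll|B_\ell|$, we get
\[
\mathcal N_\ell(g)\le4^n|V_{\ell g}|
\ll q^{\sum_I(d-\lambda_i-\mu_j)_+}
\ll|B_\ell|\,q^{\sum_I(\lambda_i+\mu_j-d)_+}.
\]
By \eqref{autbound}, it suffices to check the hypotheses of Lemma~\ref{key}
when $V_{\ell g}$ contains a nontrivial $A\in V^\circ(K)$.

Let $E_i$ be the span of $w_1,\dots,w_i$, so that $E_i^\perp=E_{N-i}$. As
$A_{ij}=0$ whenever $\lambda_i+\mu_j>d$, we have
\[
\lambda_i-\mu_{j+1}>d\ \Longrightarrow\ AE_i\subset E_j,\qquad
\mu_i-\lambda_{j+1}>d\ \Longrightarrow\ A^*E_i\subset E_j .
\]

If (1) fails, we are in case II, and $A$ or $A^*$ maps $E_k$ into $E_{k-1}$.
Then $e=0$, which is excluded.

If (2) fails, then $T$ preserves the isotropic space $E_k$, so it has an
isotropic eigenvector over $\overline K$. This is impossible: $T$ is
self-adjoint with distinct eigenvalues, so $W$ is the orthogonal sum of its
eigenlines.

If (3) fails in case I, then $TE_n\perp E_n$. If it fails in case II, then $A$
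or $A^*$ preserves $E_n$, so $A^*AE_n\perp E_n$ or $AA^*E_n\perp E_n$. By
Lemma~\ref{orbits}(b) and \eqref{star}, $A$ is trivial in either case.
\end{proof}

\subsection{Proof of the main theorems}

\begin{proof}[Proof of Theorem~\ref{general}]
Give $G(\OO)$ measure $1$. The factor $|J(K)[2]|$ in $\mathcal N_\ell$ is the
order of the stabilizer of $A$, so unfolding gives
\[
\sum_{g\in G(K)\backslash G(\A)/G(\OO)}\frac{\mathcal N_\ell(g)}{|\Gamma_g|}
=\int_{G(K)\backslash G(\A)}\mathcal N_\ell(g)\,dg
=\sum_{\substack{A\in G(K)\backslash V^\circ(K)\\ A\text{ nontrivial}}}
\int_{G(\A)}\Phi\big((\ell g)^{-1}\cdot A\big)\,dg .
\]
By Lemma~\ref{weights}, the last integral is $1$ if $b=\pi(A)$ lies in
$\cF_\ell$ and $\alpha(A)\in\Sel_2(H_b)$, and it is $0$ otherwise.

Each $\alpha\in\Sel_2(H_b)$ comes from exactly one orbit. Indeed, the
isometries required by Lemma~\ref{orbits}(a) exist over every $K_v$, by
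Proposition~\ref{integral} applied to $\ell_v^{-1}\cdot b$. They then exist
over $K$, by the Hasse--Minkowski theorem \cite[66:4]{OM63}. Therefore
\[
\frac1{|B_\ell|}\sum_{b\in\cF_\ell}\#\{\alpha\in\Sel_2(H_b)\text{ nontrivial}\}
=\sum_g\frac{\mathcal N_\ell(g)}{|\Gamma_g|\,|B_\ell|}.
\]

The number of dominant pairs $(\lambda,\mu)$ with $\lambda_1+\mu_1=z$ grows
polynomially in $z$, so the bound in Proposition~\ref{dominated} is summable
over $g$. By dominated convergence, Corollary~\ref{pointwise}(b) and
\eqref{mass}, the right side tends to $\sigma\,\tau(G)$. By
Corollary~\ref{pointwise}(a), the average number of nontrivial classes thus
tends to $\tau(G)$, and the average number of trivial classes tends to $1$ in
case I and to $2$ in case II. The totals are $2+1$ and $4+2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
For the transversal families, take $\Sigma_v=\{v(\Delta)\le1\}$. This condition
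implies minimality. The set is nonempty, because $f$ may reduce to $x$ times an
irreducible polynomial.

For the full families, take $\Sigma_v$ to be the set of $b\in B(\cO_v)$ that do
not lie in $\varpi_v\cdot B(\cO_v)$, where $\varpi_v$ is a uniformizer. In
case I, impose this condition on $f_b(x-a_1/N)$ instead of $f_b$.

In each case $\cF_\ell$ lists every minimal tuple of the family equally often:
$|H^0(\cL^2)|$ times in case I, and once in case II. Finitely many choices of
$\ell_0$ account for all line bundles on $C$. By Section~\ref{s:height} and
Theorem~\ref{general}, the weighted average over the curves with a given $\cL$
tends to $3$ or $6$ as $\deg\cL\to\infty$, and their weighted number tends to
infinity. Only finitely many curves have bounded height, so summing over
$\deg\cL\le d$ gives the same limit.
\end{proof}

\begin{remark}\label{aut}
The limits do not change if $\Aut(H)$ is the group of all $K$-automorphisms of
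the unmarked curve. The proof shows that the tuples with $f_b$ reducible, or
lying on a fixed hypersurface, contribute $o(|B_\ell|)$ to both sums. If $f_b$
is irreducible, then $O$ is the only rational Weierstrass point, so every
automorphism induces an affine map of the $x$-line that permutes the roots of
$f_b$. Outside a hypersurface the only such map is the identity, and then
$|\Aut(H)|=2$.
\end{remark}

\end{document}
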